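\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\iten}{\ensuremath{\widehat{\otimes}_\varepsilon}}
\newcommand{\pten}{\ensuremath{\widehat{\otimes}_\pi}}
\newcommand{\co}{\operatorname{co}}

\title[Daugavet property by separation of variables]{Daugavet property in
tensor products by separation of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Rueda Zoca, Tradacete and Villanueva:
the Daugavet property passes to the injective tensor product of two non-atomic
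$L_1$ spaces, and to the projective tensor product of two $L_1$-preduals which
have it. Both theorems follow from one elementary identity, which allows the two
terms of a sum to be maximised separately. No extension theorem for operators is
needed.
\end{abstract}

\maketitle

\section{Introduction}

The \textit{Daugavet property} (DP) of a Banach space $X$ is the requirement that
\begin{equation}\label{eq:daugavet}
\|I+T\|=1+\|T\|
\end{equation}
for all operators $T:X\longrightarrow X$ of rank one. It was discovered in
$C([0,1])$ by I.~Daugavet \cite{dau}. The classical examples are $C(K)$, for $K$
compact Hausdorff without isolated points, and $L_1(\mu)$, for $\mu$ without
atoms (see \cite{kssw,werner}).

D.~Werner asked in \cite[Section 6]{werner} how this property behaves under
tensor products. V.~Kadets, N.~Kalton and D.~Werner \cite{kkw} showed, for
complex scalars, that it is not enough to assume it for one factor. This left
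the following problem.

\begin{question}\label{question}
If both $X$ and $Y$ have the DP, is it inherited by $X\iten Y$ and by $X\pten Y$?
\end{question}

A recent preprint of S.~Hamad \cite{hamad} gives counterexamples for both norms.
The basic positive answers are the two main theorems of A.~Rueda Zoca,
P.~Tradacete and I.~Villanueva \cite[Theorems 1.1 and 1.2]{rtv}, which we
reprove here.

\begin{theorem}\label{theo:injective}
For arbitrary purely non-atomic measures $\mu_1$ and $\mu_2$, the space
$L_1(\mu_1)\iten L_1(\mu_2)$ has the Daugavet property.
\end{theorem}

\begin{theorem}\label{theo:projective}
The space $X\pten Y$ has the Daugavet property whenever $X$ and $Y$ are
$L_1$-preduals with the Daugavet property. This applies to $C(K_1)\pten C(K_2)$
when neither of the compact Hausdorff spaces $K_1$, $K_2$ has an isolated point.
\end{theorem}

In \cite{rtv} these results have separate proofs. The first one concentrates a
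simple tensor on small sets, chosen with the Radon--Nikod\'ym theorem, and then
patches norming functionals together. The second one finds vectors which are
almost $\ell_1$-orthogonal to given finite-dimensional subspaces
\cite[Lemma 2.8]{kssw}, defines operators with them, extends these operators by
J.~Lindenstrauss's theorem \cite[Theorem 6.1]{linds}, and composes the
extensions with a bilinear form. Later work develops this use of operators
through the weak operator Daugavet property. M.~Mart\'in and A.~Rueda Zoca
\cite[Theorem 5.4]{mr} proved that it is stable under projective tensor
products, and A.~Rueda Zoca \cite[Theorem 3.5]{rueda} proved that $X\iten Y$ has
the DP when $X^*$ and $Y^*$ have it. These results cover further spaces, but
their hypothesis is verified for $L_1$-preduals again by extending operators.

\smallskip

The proofs below use neither the extension theorem nor orthogonality to
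subspaces, and no sets or functionals have to be modified. In
Section~\ref{section:separation} we write the DP in the form
$\sup(p+q)=\sup p+\sup q$, and we observe that this identity passes to several
variables by interchanging suprema. Each theorem is then a single application of
the identity, given in Sections~\ref{section:injective}
and~\ref{section:projective} respectively. The structure of $L_1$ enters only
through approximation by simple functions.

\smallskip

Several ingredients come from earlier work, although we prove all of them.
Lemma~\ref{lemma:identity} restates the characterisation of the DP by slices due
to V.~Kadets, R.~Shvidkoy, G.~Sirotkin and D.~Werner \cite{kssw}, and formula
\eqref{eq:sums} corresponds to their iteration of slices. Treating one factor
after the other is already the strategy of \cite{rtv}, as is the idea of
changing the vectors of a simple tensor while keeping its matrix.
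Lemma~\ref{lemma:norm} is a form of the classical relation between the
projective and the absolutely summing norms, which goes back to A.~Grothendieck
\cite{gro} (see also \cite{DeFl}). The contribution of this note is the
reduction of both theorems to Proposition~\ref{prop:separation}.

\subsection{Terminology}
As in \cite{rtv}, Banach spaces are real; they are also assumed to be non-zero.
We write $B_X$, $S_X$ and $X^*$ for the closed unit ball, the unit sphere and
the dual of $X$. We call $X$ an \textit{$L_1$-predual} when $X^*$ is linearly
isometric to some $L_1(\mu)$. Measures need not be $\sigma$-finite. If
$0<\mu(A)<\infty$, we put $e_A:=\chi_A/\mu(A)$.

For $u=\sum_k x_k\otimes y_k$ in the algebraic tensor product $X\otimes Y$ and
$y^*\in Y^*$, let $u(y^*):=\sum_k y^*(y_k)x_k\in X$. The spaces $X\iten Y$ and
$X\pten Y$ are the completions of $X\otimes Y$ for the norms
$$
\|u\|_\varepsilon:=\sup_{y^*\in S_{Y^*}}\|u(y^*)\|,\qquad
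\|u\|_\pi:=\inf\Big\{\sum_k\|x_k\|\|y_k\|:u=\sum_k x_k\otimes y_k\Big\}.
$$
Both norms are unchanged when the factors are swapped. We use two standard
consequences of the definition \cite{DeFl}. First,
$B_{X\pten Y}=\overline{\co}\{x\otimes y:x\in B_X,\ y\in B_Y\}$. Second,
$(X\pten Y)^*$ is isometrically the space of bounded operators
$G:Y\longrightarrow X^*$, acting by $x\otimes y\mapsto\langle Gy,x\rangle$.

\section{The Daugavet property and separation of variables}
\label{section:separation}

We begin by rewriting the definition of the DP.

\begin{lemma}\label{lemma:identity}
A Banach space $X$ has the Daugavet property if, and only if,
\begin{equation}\label{eq:identity}
\sup_{x\in B_X}\big(f(x)+\|a+x\|\big)=\|f\|+\|a\|+1
\end{equation}
for all $a\in X$ and $f\in X^*$.
\end{lemma}

The inequality $\leq$ in \eqref{eq:identity} is always true, and both sides are
continuous in $(a,f)$. So it is enough to check $\geq$ on a dense set of pairs.

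\begin{proof}
We may assume that $a\neq0$ and $f\neq0$. Let $g:=f/\|f\|$. Then
\eqref{eq:identity} means that some sequence $(x_k)$ in $B_X$ satisfies
$$
g(x_k)\to1\quad\text{and}\quad\|x_k+a\|\to1+\|a\|.
$$
Equation \eqref{eq:daugavet} for $T=g(\cdot)a$ means that some sequence $(x_k)$
in $B_X$ satisfies $\|x_k+g(x_k)a\|\to1+\|a\|$. This forces $|g(x_k)|\to1$, and
after changing signs we can take $g(x_k)\to1$. Hence the two conditions are
equivalent. Finally, every rank-one operator has the form $g(\cdot)a$.
\end{proof}

\begin{definition}
A real function on $B_X$ is \textit{admissible} if it is the pointwise supremum
of a family of functions of the form
$$
x\longmapsto\sum_{i=1}^n\|a_i+t_ix\|
\qquad(n\in\mathbb N,\ a_i\in X,\ t_i\in\mathbb R).
$$
It is \textit{affine} if it has the form $f+c$ with $f\in X^*$ and
$c\in\mathbb R$.
\end{definition}

\begin{proposition}\label{prop:separation}
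Let $X_1,\ldots,X_m$ have the Daugavet property, and let $p$ and $q$ be bounded
real functions on $B_{X_1}\times\cdots\times B_{X_m}$. Suppose that, in each
variable separately, $p$ is affine and $q$ is admissible. Then
$$
\sup(p+q)=\sup p+\sup q.
$$
\end{proposition}

\begin{proof}
First let $m=1$ and $X=X_1$. We claim that, for every $f\in X^*$,
\begin{equation}\label{eq:sums}
\sup_{x\in B_X}\Big(f(x)+\sum_{i=1}^n\|a_i+t_ix\|\Big)
=\|f\|+\sum_{i=1}^n\big(\|a_i\|+|t_i|\big).
\end{equation}
For $n=1$ this is trivial if $t_1=0$. Otherwise it is \eqref{eq:identity} for
$a_1/t_1$ and $f/|t_1|$, multiplied by $|t_1|$. For $n>1$, write
$$
\|a_n+t_nx\|=\sup_{g\in B_{X^*}}\big(g(a_n)+t_ng(x)\big)
$$
and apply the case $n-1$ to each functional $f+t_ng$. With
$c:=\sum_{i<n}(\|a_i\|+|t_i|)$, the left side of \eqref{eq:sums} becomes
$$
c+\sup_{g\in B_{X^*}}\big(g(a_n)+\|f+t_ng\|\big)
=c+\sup_{x\in B_X}\big(f(x)+\|a_n+t_nx\|\big),
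$$
and the case $n=1$ proves the claim. Thus $\sup(p+s)=\sup p+\sup s$ for each sum
$s$ in the family which defines $q$. Taking the supremum over $s$ settles the
case $m=1$.

For $m>1$, write the points of the product as $(u,x)$ with $x\in B_{X_m}$. Apply
the case $m=1$ for each fixed $u$, and then the case $m-1$ to the functions
$p(\cdot,x)$ and $q(\cdot,x')$ for each fixed pair $x,x'$. This gives
\begin{align*}
\sup_u\,\sup_x\big(p(u,x)+q(u,x)\big)
&=\sup_{x,x'}\,\sup_u\big(p(u,x)+q(u,x')\big)\\
&=\sup_{x,x'}\,\sup_{u,u'}\big(p(u,x)+q(u',x')\big)=\sup p+\sup q.\qedhere
\end{align*}
\end{proof}

\section{Injective products of non-atomic $L_1$ spaces have the DP}
\label{section:injective}

For completeness, we recall the classical reason why $L_1(\mu)$ has the DP when
$\mu$ has no atoms. For each $\delta>0$, its unit ball is the closed convex hull
of the functions $\pm e_A$ with $0<\mu(A)<\delta$, so the supremum of a
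functional $f$ over these functions is $\|f\|$. Moreover,
$\|a\pm e_A\|\geq\|a\|+1-2\int_A|a|\,d\mu$. Letting $\delta\to0$ gives
\eqref{eq:identity}.

\begin{proof}[Proof of Theorem \ref{theo:injective}]
Put $X:=L_1(\mu_1)$, $Y:=L_1(\mu_2)$ and $Z:=X\iten Y$. Fix $z\in X\otimes Y$
and $\varphi\in Z^*$. Consider a tensor of norm one of the form
$$
w=\sum_{i=1}^n\sum_{j=1}^m b_{ij}\,e_{A_i}\otimes e_{C_j},
$$
where each of the families $(A_i)$ and $(C_j)$ is pairwise disjoint. Such
tensors are dense in $S_Z$. By disjointness, $(x^*(e_{A_i}))_i$ runs over all of
$[-1,1]^n$ as $x^*$ runs over $B_{X^*}$, and similarly in $Y$. Therefore
\begin{equation}\label{eq:matrix}
\max\Big\{\sum_{i,j}b_{ij}s_it_j:|s_i|\leq1,\ |t_j|\leq1\Big\}
=\|w\|_\varepsilon=1.
\end{equation}
Define $W:(B_X)^n\times(B_Y)^m\longrightarrow Z$ by
$$
W(x_1,\ldots,x_n,y_1,\ldots,y_m):=\sum_{i,j}b_{ij}\,x_i\otimes y_j.
$$
Taking $s_i=x^*(x_i)$ and $t_j=y^*(y_j)$ in \eqref{eq:matrix}, we see that the
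range of $W$ lies in $B_Z$. This range contains $w$. It also contains every
$x\otimes y$ with $x\in B_X$ and $y\in B_Y$: take $x_i=s_ix$ and $y_j=t_jy$,
where $(s_i)$ and $(t_j)$ attain the maximum in \eqref{eq:matrix}.

Let $p:=\varphi\circ W$ and $q:=\|z+W(\cdot)\|_\varepsilon$. Then
$\sup p\geq\varphi(w)$ and
$$
\sup q\geq\sup_{x\in B_X,\,y\in B_Y}\|z+x\otimes y\|_\varepsilon
=\sup_{y^*\in S_{Y^*}}\big(\|z(y^*)\|+1\big)=\|z\|_\varepsilon+1.
$$
The function $p$ is affine in each variable. When all variables except $x_i$ are
fixed, $q$ takes the form
$$
\|u+x_i\otimes v\|_\varepsilon=\sup_{y^*\in S_{Y^*}}\|u(y^*)+y^*(v)x_i\|
$$
with $u\in X\otimes Y$ and $v\in Y$ fixed. So $q$ is admissible in each $x_i$
and, by symmetry, in each $y_j$. Proposition~\ref{prop:separation} yields
$$
\sup_{u\in B_Z}\big(\varphi(u)+\|z+u\|_\varepsilon\big)\geq\sup(p+q)
=\sup p+\sup q\geq\varphi(w)+\|z\|_\varepsilon+1.
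$$
The supremum of $\varphi(w)$ over all choices of $w$ is $\|\varphi\|$, so $Z$
has the DP by Lemma~\ref{lemma:identity}.
\end{proof}

\section{Projective products of $L_1$-preduals inherit the DP}
\label{section:projective}

For the projective norm, admissibility comes from the following formula.

\begin{lemma}\label{lemma:norm}
Let $X$ be an $L_1$-predual and let $Y$ be any Banach space. For
$u\in X\otimes Y$,
$$
\|u\|_\pi=\sup\sum_{i=1}^n\|u(y_i^*)\|,
$$
where the supremum runs over the finite families $y_1^*,\ldots,y_n^*\in Y^*$
such that $\sum_i|y_i^*(y)|\leq\|y\|$ for all $y\in Y$.
\end{lemma}

\begin{proof}
For any such family and any representation $u=\sum_kx_k\otimes y_k$, we have
$\sum_i\|u(y_i^*)\|\leq\sum_k\|x_k\|\|y_k\|$. This proves $\geq$.

For the converse, fix a representation of $u$ and $\delta>0$. Take a contraction
$G:Y\longrightarrow X^*=L_1(\mu)$ with
$\sum_k\langle Gy_k,x_k\rangle=\|u\|_\pi$. Choose disjoint sets $A_1,\ldots,A_n$
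of finite positive measure such that each $Gy_k$ is within $\delta$ of the span
of the $e_{A_i}$. The averaging operator
$Ph:=\sum_i(\int_{A_i}h\,d\mu)\,e_{A_i}$ is a contraction which fixes this span,
so $\|PGy_k-Gy_k\|\leq2\delta$. The functionals $y_i^*(y):=\int_{A_i}Gy\,d\mu$
satisfy $\sum_i|y_i^*(y)|\leq\|Gy\|\leq\|y\|$, and
$$
\sum_i\|u(y_i^*)\|\geq\sum_i\langle e_{A_i},u(y_i^*)\rangle
=\sum_k\langle PGy_k,x_k\rangle\geq\|u\|_\pi-2\delta\sum_k\|x_k\|.
$$
Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:projective}]
Put $Z:=X\pten Y$, and fix $z\in X\otimes Y$ and $\varphi\in Z^*$. On
$B_X\times B_Y$ consider
$$
p(x,y):=\varphi(x\otimes y),\qquad q(x,y):=\|z+x\otimes y\|_\pi.
$$
Since $B_Z$ is the closed convex hull of these tensors $x\otimes y$, convexity
gives $\sup p=\|\varphi\|$ and $\sup q=\|z\|_\pi+1$. The function $p$ is affine
in each variable. By Lemma~\ref{lemma:norm},
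$$
q(x,y)=\sup\sum_i\|z(y_i^*)+y_i^*(y)x\|,
$$
so $q$ is admissible in $x$. As $Y$ is also an $L_1$-predual, $q$ is admissible
in $y$ by symmetry. Proposition~\ref{prop:separation} yields
$$
\sup_{u\in B_Z}\big(\varphi(u)+\|z+u\|_\pi\big)\geq\sup(p+q)
=\|\varphi\|+\|z\|_\pi+1,
$$
so $Z$ has the DP by Lemma~\ref{lemma:identity}. The last assertion follows from
the classical facts that $C(K)$ is an $L_1$-predual and that it has the DP when
$K$ has no isolated points.
\end{proof}

\begin{remark}
It is noted in \cite{rtv} that both theorems hold for any finite number of
factors, and the proofs above cover this case. In
Section~\ref{section:injective}, replace $(b_{ij})$ by an array with one index
for each factor. In the last proof, take
$q=\|z+x_1\otimes\cdots\otimes x_N\|_\pi$, and get admissibility in $x_k$ from
Lemma~\ref{lemma:norm} with $Y$ the projective tensor product of the other
factors.
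\end{remark}

\end{document}
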